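\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\k{{\Bbbk}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\FP{\mathrm{FP}_\infty}
\def\triv{\mathrm{triv}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\F{\mathcal{F}}

\title{Noetherian enveloping algebras of finite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a Lie algebra over a field of characteristic zero. The Sierra--Walton conjecture predicts that $L$ is finite-dimensional whenever its enveloping algebra $U(L)$ is noetherian. We prove this for all Lie algebras of finite cohomological dimension, and more generally whenever $H^*(L,U(L))\ne 0$. No grading or growth condition is assumed. It follows that the conjecture is equivalent to the Brown--Goodearl conjecture for enveloping algebras. The main step is an unconditional finiteness theorem: if $U(L)$ is noetherian, then every symmetric power of the adjoint representation is finitely generated.
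\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the paper}

Let $\k$ be a field of characteristic zero, let $L$ be a Lie algebra over $\k$, and let $U=U(L)$ be its enveloping algebra. When $\dim L<\infty$, the algebra $U$ is noetherian of global dimension $\dim L$. Amayo and Stewart \cite{AS} asked in 1974 whether $U$ can be noetherian for infinite-dimensional $L$; see also \cite[Question B]{Br1}. Sierra and Walton conjectured that it cannot \cite[Conjecture 0.1]{SW}.

A second open problem concerns all noetherian Hopf algebras. Brown and Goodearl \cite{BG} asked whether they have finite injective dimension, and the assertion that they are Artin--Schelter Gorenstein is known as the Brown--Goodearl conjecture; see \cite[Question 2.5]{Go} and \cite{Br2}. For noetherian Hopf domains in characteristic zero, even finite global dimension has been asked for \cite[Question K]{Br1}.

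For enveloping algebras, the Sierra--Walton conjecture would answer both homological questions positively. The purpose of this paper is to prove the converse. The obstacle is that neither the noetherian property nor homological finiteness need pass from a filtered algebra to its associated graded algebra, so the PBW theorem gives no direct information about $\dim L$.

\subsection{Statement of the results}

Following \cite{FHJLT}, the \emph{depth} of $L$ is the least $i$ such that $H^i(L,U)=\Ext^i_U(\k,U)$ is non-zero, or $\infty$ if there is no such $i$. Here $L$ acts on $U$ by left multiplication. The \emph{finitistic dimension} of a noetherian ring is the supremum of those projective dimensions of finitely generated modules which are finite.

Our main result combines Theorems~\ref{T:fg} and \ref{T:main}.

\begin{Theorem*}
Suppose that $U=U(L)$ is noetherian.
\begin{enumerate}
\item For every $n\ge 0$, the symmetric power $S^nL$ of the adjoint representation is a finitely generated $U$-module.
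\item The following conditions are equivalent:
\begin{enumerate}
\item $L$ is finite-dimensional;
\item $U$ has finite global dimension;
\item $U$ has finite injective dimension;
\item $U$ has finite finitistic dimension;
\item $L$ has finite depth.
\end{enumerate}
\end{enumerate}
\end{Theorem*}

The global dimension of $U$ equals the cohomological dimension of $L$, so the Sierra--Walton conjecture holds for all Lie algebras of finite cohomological dimension. Moreover, any counterexample to it would also be a counterexample to the Brown--Goodearl conjecture. We also show that a noetherian pointed Hopf algebra of finite injective dimension has a finite-dimensional space of primitive elements (Corollary~\ref{C:pointed}).

We do not prove the Sierra--Walton conjecture in full. The case of infinite depth remains open, and there we obtain only the constraint in part (1).

\subsection{Sketch of proof}

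Part (1) rests on the identity $[z,z]=0$. It implies that an equivariant polynomial map $\alpha$ from $L$ to a $U$-module satisfies
\begin{equation}\label{eq:fixed}
z\cdot\alpha(z)=0\qquad\text{for all } z\in L.
\end{equation}
The solutions of \eqref{eq:fixed} which are homogeneous of degree $n$ are the homomorphisms out of a certain bimodule $N_n$, and $S^nL$ is a quotient of $N_n\otimes_U\k$. The system \eqref{eq:fixed} may involve infinitely many variables. Nevertheless, we show that the de Rham complex of $N=\bigoplus_n N_n$ has finitely generated cohomology in each weight (Proposition~\ref{P:finite}). The proof moves a cocycle into a fixed finite-dimensional subspace of $L$, one tensor factor at a time. An induction on $n$ then gives part (1).

For part (2) we let $L^*$ act on $E=\bigoplus_n\Hom_\k(S^nL,U)$ by commuting $L$-equivariant operators, built from matrix coefficients of the adjoint representation. Linearly independent elements of $L^*$ behave like a regular sequence on $E$. On the other hand, part (1) implies that each class in $H^*(L,E)$ is killed by a subspace of finite codimension in $L^*$. If $\dim L=\infty$, these two facts force $H^*(L,E)=0$.

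\subsection{Related works}

Sierra and Walton \cite{SW} proved their conjecture for the Witt algebra and for simple $\mathbb Z$-graded Lie algebras of polynomial growth. It has since been verified for many Lie algebras of derivations \cite{Bu,BB,BI}, and for simple $\mathbb Z^n$-graded Lie algebras by Andruskiewitsch and Mathieu \cite{AM}; see \cite{Ma} for further structural results. Summerfield and Topley \cite{ST} treat a class of graded Lie algebras in positive characteristic. Our theorem is complementary to these results, and does not recover the case of the Witt algebra.

The closest precedents concern positively graded Lie algebras. Stephenson and Zhang \cite{SZ} showed that a noetherian connected graded algebra of finite global dimension has finite Gelfand--Kirillov dimension, which gives (b)$\Rightarrow$(a) for positively graded $L$. F\'elix, Halperin and Thomas \cite{FHT} proved that infinite-dimensional connected graded Lie algebras of finite type and finite global dimension grow exponentially. These results use the grading in an essential way. For arbitrary $L$ with $U$ noetherian, the groups $H_i(L,\k)$ are known to be finite-dimensional \cite[Lemma 2.1]{AM}. Part (1) extends this to all the groups $H_i(L,S^nL)$.

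Proposition~\ref{P:finite} is in the spirit of Stillman's conjecture on polynomials in arbitrarily many variables \cite{AH}. Partial derivatives were used to prove finiteness statements of that kind by Erman, Sam and Snowden \cite{ESS}. The double complex in Lemma~\ref{L:coinv} is that of Brylinski \cite{Bry} and Kassel \cite{Ka}.

\subsection{Layout of the paper}

Section~\ref{s:prelim} collects standard facts. Symmetric powers of the adjoint representation are studied in Section~\ref{s:sym}. Section~\ref{s:vanish} proves a vanishing theorem which does not need the noetherian hypothesis. The two are combined in Section~\ref{s:main}.

\section{Preliminaries}\label{s:prelim}

Unadorned tensor products and $\Hom$ spaces are taken over $\k$, and modules are left modules unless we say otherwise. We write $u\mapsto\sum u_{(1)}\otimes u_{(2)}$ for the coproduct of $U$, $\sigma$ for its antipode, and $U_0\subseteq U_1\subseteq\cdots$ for the PBW filtration. Since $\sigma$ is an anti-automorphism, the left and right versions of each ring-theoretic condition on $U$ agree.

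\subsection{Modules of type $\FP$}

A module $M$ is \emph{of type $\FP$} if it has a resolution by finitely generated free modules. In that case $\Ext^i_U(M,-)$ commutes with direct sums, and each $H_i(L,M)$ is finite-dimensional. If $U$ is noetherian, then every finitely generated module is of type $\FP$.

We shall use the standard isomorphism
\begin{equation}\label{eq:ext}
\Ext^i_U(M,Q)\cong H^i(L,\Hom(M,Q)),
\end{equation}
which is natural in the modules $M$ and $Q$.

\subsection{The tensor identity}

Let $M$ be a module, and let $M_\triv$ be the same vector space with the trivial action. With diagonal actions on both sides, the map
\begin{equation}\label{eq:tau}
\tau:M\otimes U\longrightarrow M_\triv\otimes U,\qquad m\otimes u\longmapsto\sum\sigma(u_{(1)})m\otimes u_{(2)}
\end{equation}
is an isomorphism of modules. Its inverse is $m\otimes u\mapsto\sum u_{(1)}m\otimes u_{(2)}$.

If $B$ is a $U$-bimodule, we make $B\otimes M$ into a bimodule by
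\begin{equation}\label{eq:bimod}
x(b\otimes m)=xb\otimes m,\qquad (b\otimes m)x=bx\otimes m-b\otimes xm\qquad(x\in L).
\end{equation}

\begin{Lemma}\label{L:tor}
There are isomorphisms of left modules $\Tor_i^U(B\otimes M,\k)\cong\Tor_i^U(B,M)$. If $U$ is noetherian, and $B$ and $M$ are finitely generated as left modules, then these Tor modules are finitely generated.
\end{Lemma}

\begin{proof}
Let $P_\bullet\to\k$ be a free resolution. Then $(B\otimes M)\otimes_UP_\bullet=B\otimes_U(M\otimes P_\bullet)$, and $M\otimes P_\bullet$ is a free resolution of $M$ by \eqref{eq:tau}. This proves the first assertion. For the second, resolve $M$ by finitely generated free modules. This exhibits $\Tor_i^U(B,M)$ as a subquotient of a finite direct sum of copies of the left module $B$.
\end{proof}

\subsection{The de Rham complex}\label{ss:derham}

For $\xi\in L^*$, let $\partial_\xi$ be the derivation of $S(L)$ extending $\xi$. Given a basis $(e_b)$ of $L$, we write $\partial_b$ for the corresponding partial derivatives.

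Put $\Omega(L)=S(L)\otimes\Lambda(L)$, and write $dx=1\otimes x$ for $x\in L$. The de Rham differential $d=\sum_b\partial_b\otimes(de_b\wedge-)$ commutes with the adjoint action. We give $S^jL\otimes\Lambda^iL$ \emph{weight} $i+j$, so that $d$ preserves weight.

Suppose that $L=W\oplus V$ as vector spaces. The \emph{normal degree} is the grading of $\Omega(L)$ in which $w$ and $dw$ have degree $0$ for $w\in W$, while $v$ and $dv$ have degree $1$ for $v\in V$. Let $h$ be the $S(L)$-linear odd derivation with $h(dw)=0$ and $h(dv)=v$. Both $d$ and $h$ preserve weight and normal degree. Checking on generators gives
\begin{equation}\label{eq:homotopy}
(dh+hd)\omega=r\omega\qquad\text{if $\omega$ has normal degree $r$.}
\end{equation}
Taking $W=0$ shows that $(\Omega(L),d)$ is acyclic in every positive weight.

\begin{Lemma}\label{L:coinv}
Let $n\ge1$. If $H_i(L,S^jL)$ is finite-dimensional for all $i$ and all $j<n$, then $H_0(L,S^nL)$ is finite-dimensional.
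\end{Lemma}

\begin{proof}
The space $\Omega(L)$ also carries the Chevalley--Eilenberg differential $\delta$ computing $H_*(L,S(L))$. This is the commutator of $d$ with contraction against the Poisson bracket of $S(L)$, and so $d\delta+\delta d=0$; see \cite{Bry,Ka}.

Place $S^jL\otimes\Lambda^iL$ in degree $2j+i$. Then $d+\delta$ is a differential of degree $-1$, and each degree contains only finitely many of these summands. Filtering by weight and using \eqref{eq:homotopy}, we see that this complex has no homology in positive degrees.

Filtering instead by $j$ gives a spectral sequence with $H_i(L,S^jL)$ in position $(j,i)$ on the first page. Its $r$th differential maps position $(j,i)$ to position $(j-r,i+2r-1)$. No non-zero differential enters position $(n,0)$, and nothing survives there. At most $n$ differentials leave that position, and their targets are finite-dimensional. The lemma follows.
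\end{proof}

\section{Symmetric powers of the adjoint representation}\label{s:sym}

Throughout this section $U$ is noetherian.

\subsection{The bimodule $N$}

Let $C=U\otimes S(L)$, graded by $C_m=U\otimes S^mL$ and made into a bimodule by \eqref{eq:bimod}. For a product $p=x_1\cdots x_m$ of elements of $L$, let $p_i$ be the product with $x_i$ omitted. Define a homomorphism of left modules
$$Z:C\longrightarrow C,\qquad Z(u\otimes p)=\sum_{i=1}^m ux_i\otimes p_i.$$
In terms of a basis, $Z=\sum_b R_b\otimes\partial_b$, where $R_b$ is right multiplication by $e_b$ on $U$. Hence $Z$ commutes with every operator $1\otimes\partial_\xi$.

The map $Z$ also commutes with the right action. Indeed, for $x\in L$,
\begin{align*}
Z\big((u\otimes p)x\big)&=\sum_i\big(uxx_i\otimes p_i-u[x,x_i]\otimes p_i-ux_i\otimes x\cdot p_i\big)\\
&=\sum_i\big(ux_ix\otimes p_i-ux_i\otimes x\cdot p_i\big)=Z(u\otimes p)\,x.
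\end{align*}
We obtain a graded bimodule
$$N:=C/ZC=\bigoplus_{m\ge0}N_m,$$
with $N_0=U/UL=\k$. The operators $\partial_\xi$ descend to $N$.

\begin{Lemma}\label{L:onto}
For each $n$, the module $S^nL$ is a quotient of $N_n\otimes_U\k$.
\end{Lemma}

\begin{proof}
The surjection $C_n\to S^nL$, $u\otimes p\mapsto u\cdot p$, kills $C_nL$ by \eqref{eq:bimod}. It also kills $ZC_{n+1}$, because
\[\sum_i x_i\cdot p_i=\sum_{i\ne l}[x_i,x_l]\prod_{s\ne i,l}x_s=0.\qedhere\]
\end{proof}

\subsection{Finiteness of de Rham cohomology}

On $U\otimes\Omega(L)=C\otimes\Lambda(L)$, the differential $1\otimes d$ commutes with $Z\otimes1$. We denote it again by $d$. It preserves $\I:=ZC\otimes\Lambda(L)$, and so it makes $N\otimes\Lambda(L)$ into a complex of bimodules. The part of weight $n$ is
$$Y_n=\big(N_n\longrightarrow N_{n-1}\otimes L\longrightarrow N_{n-2}\otimes\Lambda^2L\longrightarrow\cdots\longrightarrow N_0\otimes\Lambda^nL\big).$$
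The following proposition is the key step of the paper.

\begin{Proposition}\label{P:finite}
For every $n$, the cohomology of $Y_n$ is finitely generated as a left $U$-module.
\end{Proposition}

\begin{proof}
Let $\Omega_n$ be the part of weight $n$ in $U\otimes\Omega(L)$. For a finite-dimensional subspace $W\subseteq L$, put $C(W)=U\otimes S(W)$. Let $\F_r(W)\subseteq\Omega_n$ be the span of the elements
$$u\otimes x_1\cdots x_j\,dx_{j+1}\cdots dx_n$$
in which at most $r$ of the vectors $x_1,\dots,x_n$ lie outside $W$. For any choice of complement to $W$, this is the part of $\Omega_n$ of normal degree at most $r$. Note that $\F_n(0)=\Omega_n$, and that $\F_0(W)$ is a finitely generated left module.

The left module $C(W)_{\le n}$ is finitely generated. Since $U$ is noetherian, so is its intersection with $ZC$. We can therefore choose a finite-dimensional subspace $W^+\supseteq W$ such that
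\begin{equation}\label{eq:plus}
ZC\cap C(W)_{\le n}\subseteq Z\,C(W^+).
\end{equation}

\smallskip
\noindent{\bf Claim:} If $r\ge1$, $\omega\in\F_r(W)$ and $d\omega\in\I$, then $\omega\in\F_{r-1}(W^+)+d\Omega_n+\I$.
\smallskip

To prove this, choose a decomposition $L=W\oplus V$ and a basis of $L$ adapted to it. The letter $\lambda$ will denote a basis monomial of $\Lambda(L)$, with normal degree $|\lambda|$, and $\mu$ will denote a basis monomial of $S(V)$. Let $\J$ be the span of the elements $c\mu\otimes\lambda$ of weight $n$ for which
$$c\in ZC\cap C(W)\text{ is homogeneous}\qquad\text{and}\qquad\deg\mu+|\lambda|=r.$$
Let $\omega_r$ be the component of $\omega$ of normal degree $r$.

\smallskip
\noindent{\bf Step 1:} $d\omega_r\in\J$.

Write $d\omega=\sum_\lambda f_\lambda\otimes\lambda$ and $f_\lambda=\sum_\mu c_{\lambda\mu}\mu$, with $c_{\lambda\mu}\in C(W)$. By assumption each $f_\lambda$ lies in $ZC$. Since $d$ preserves normal degree, only pairs with $\deg\mu+|\lambda|\le r$ occur, and $d\omega_r$ is the sum of the terms for which equality holds.

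For such a pair, no monomial of degree greater than $\deg\mu$ occurs in $f_\lambda$. Applying to $f_\lambda$ the product of partial derivatives corresponding to $\mu$ therefore gives a positive integer multiple of $c_{\lambda\mu}$. Partial derivatives preserve $ZC$, so $c_{\lambda\mu}\in ZC$.

\smallskip
\noindent{\bf Step 2:} $h\J\subseteq\J$, where $h$ is the homotopy of Section~\ref{ss:derham}.

We have $h(c\mu\otimes\lambda)=c\,h(\mu\otimes\lambda)$, and $h$ preserves the part of $S(V)\otimes\Lambda(L)$ of normal degree $r$.

\smallskip
\noindent{\bf Step 3:} $\J\subseteq\F_{r-1}(W^+)+\I$.

Take one of the spanning elements $c\mu\otimes\lambda$. By \eqref{eq:plus}, $c=Zc'$ for some homogeneous $c'\in C(W^+)$. The Leibniz rule gives
$$c\mu\otimes\lambda=Z(c'\mu)\otimes\lambda-\sum_b (R_bc')(\partial_b\mu)\otimes\lambda.$$
The first term lies in $\I$. In the sum, $R_bc'$ lies in $C(W^+)$, and $\partial_b\mu\otimes\lambda$ has only $r-1$ factors outside $W$. So the sum lies in $\F_{r-1}(W^+)$.

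\smallskip
By \eqref{eq:homotopy} we have $r\omega_r=dh\omega_r+hd\omega_r$. Steps 1--3 show that the last term lies in $\F_{r-1}(W^+)+\I$. As $\omega-\omega_r\in\F_{r-1}(W)\subseteq\F_{r-1}(W^+)$, the Claim follows.

Now put $W_0=0$ and $W_{s+1}=W_s^+$. These subspaces do not depend on any choice of cocycle. A cohomology class of $Y_n$ is represented by some $\omega\in\Omega_n=\F_n(W_0)$ with $d\omega\in\I$. Subtracting an element of $d\Omega_n+\I$ changes neither the class nor the condition on $d\omega$. After $n$ applications of the Claim, the class is represented by an element of $\F_0(W_n)$. Hence $H^*(Y_n)$ is a subquotient of the noetherian module $\F_0(W_n)$.
\end{proof}

\subsection{Finite generation}

\begin{Theorem}\label{T:fg}
If $U$ is noetherian, then $S^nL$ is a finitely generated $U$-module for every $n\ge0$.
\end{Theorem}

\begin{proof}
The case $n=0$ is clear. Let $n\ge1$, and suppose that $S^jL$ is finitely generated for all $j<n$. By Lemma~\ref{L:onto}, it suffices to show that $N_n\otimes_U\k$ is finitely generated.

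Consider the bimodule
$$X=\bigoplus_{m+i+j=n}N_m\otimes\Lambda^iL\otimes S^jL,$$
graded cohomologically by $i$. It carries the bimodule endomorphisms
$$d'=\sum_b\partial_b\otimes(de_b\wedge-)\otimes1,\qquad d''=\sum_b1\otimes(de_b\wedge-)\otimes\partial_b.$$
These square to zero and anticommute, so $(X,d'+d'')$ is a bounded complex of bimodules. We filter it in two ways.

\smallskip
\noindent{\bf Step 1:} The projection $X\to N_n$ is a quasi-isomorphism, where $N_n$ lies in degree $0$.

The kernel is the sum of the terms with $m<n$. Filter it by $m$. The graded pieces are the tensor products of $N_m$ with the part of $(\Omega(L),d)$ of weight $n-m>0$, and these are acyclic.

\smallskip
\noindent{\bf Step 2:} Let $X'\subseteq X$ be the subcomplex of terms with $j<n$. Then every homology module of $X'\otimes^{\mathbf L}_U\k$ is finitely generated.

Filter $X'$ by $j$. The graded pieces are the complexes $Y_{n-j}\otimes S^jL$ with $j<n$, whose cohomology bimodules are $H^i(Y_{n-j})\otimes S^jL$. By Proposition~\ref{P:finite}, the inductive hypothesis and Lemma~\ref{L:tor}, all the left modules
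$$\Tor^U_q\big(H^i(Y_{n-j})\otimes S^jL,\ \k\big)$$
are finitely generated. Only finitely many pairs $(i,j)$ occur, so the assertion follows from the long exact sequences of Tor.

\smallskip
\noindent{\bf Step 3:} $N_n\otimes_U\k$ is finitely generated.

The quotient $X/X'$ is the bimodule $\k\otimes S^nL$ in degree $0$. By Step 1 and Lemma~\ref{L:tor}, there is an exact sequence of left modules
$$H_0(X'\otimes^{\mathbf L}_U\k)\longrightarrow N_n\otimes_U\k\longrightarrow H_0(L,S^nL).$$
The first term is finitely generated by Step 2. The last is finite-dimensional by Lemma~\ref{L:coinv}, since $S^jL$ is of type $\FP$ for $j<n$. This completes the induction.
\end{proof}

\begin{Corollary}
If $U$ is noetherian, then $H_i(L,S^nL)$ is finite-dimensional for all $i$ and $n$. In particular, the invariant symmetric $n$-linear forms on $L$ form a finite-dimensional space for each $n$. \qed
\end{Corollary}

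\section{A vanishing theorem}\label{s:vanish}

In this section $U$ need not be noetherian. We fix a module $M$ such that $S^nM$ is of type $\FP$ for every $n\ge0$.

The case $n=0$ shows that the augmentation ideal of $U$ is finitely generated, so $L$ is a finitely generated Lie algebra by the PBW theorem. Hence $U$ has at most countable dimension. The case $n=1$ then shows that $M$ does too.

\subsection{Commuting operators}

For $\xi\in M^*$ and $m\in M$, define a linear map
$$\theta_{\xi,m}:U\longrightarrow U,\qquad\theta_{\xi,m}(u)=(\xi\otimes1)\tau(m\otimes u)=\sum\xi\big(\sigma(u_{(1)})m\big)u_{(2)}.$$
These maps commute with one another, because $U$ is cocommutative. The formula for the coproduct of a PBW monomial gives
\begin{equation}\label{eq:leading}
\theta_{\xi,m}(u)\in\xi(m)u+U_{s-1}\qquad\text{for }u\in U_s,
\end{equation}
where $U_{-1}=0$.

Put $E_n=\Hom(S^nM,U)$, so that $H^i(L,E_n)=\Ext^i_U(S^nM,U)$ by \eqref{eq:ext}. Define $F_\xi:E_n\to E_{n+1}$ by
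\begin{equation}\label{eq:F}
(F_\xi\varphi)(m_0\cdots m_n)=\sum_{i=0}^n\theta_{\xi,m_i}\big(\varphi(m_0\cdots\widehat{m_i}\cdots m_n)\big).
\end{equation}

\begin{Lemma}\label{L:operators}
\begin{enumerate}
\item The operators $F_\xi$ are $L$-equivariant and commute with one another.
\item For each $t\in H^g(L,E_n)$ there is a finite-dimensional subspace $M_t\subseteq M$ such that $F_\xi t=0$ whenever $\xi$ vanishes on $M_t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The operators $F_\xi$ commute because the maps $\theta_{\xi,m}$ do. Let $\Delta:S^{n+1}M\to M\otimes S^nM$ be the module homomorphism $m_0\cdots m_n\mapsto\sum_im_i\otimes m_0\cdots\widehat{m_i}\cdots m_n$. Since $\Delta$ and $\tau$ are equivariant, so is
$$F:E_n\longrightarrow\Hom(S^{n+1}M,\,M_\triv\otimes U),\qquad F\varphi=\tau\circ(1\otimes\varphi)\circ\Delta.$$
We have $F_\xi\varphi=(\xi\otimes1)\circ F\varphi$, and $\xi\otimes1:M_\triv\otimes U\to U$ is a module homomorphism. This proves (1).

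As $S^{n+1}M$ is of type $\FP$, the class $Ft$ lies in
$$\Ext^g_U(S^{n+1}M,\,M_\triv\otimes U)=M\otimes\Ext^g_U(S^{n+1}M,U).$$
It therefore lies in $M_t\otimes\Ext^g_U(S^{n+1}M,U)$ for some finite-dimensional $M_t$, which proves (2).
\end{proof}

\subsection{The Koszul complex}

Let $\xi_1,\dots,\xi_r\in M^*$ and $n\ge0$. By Lemma~\ref{L:operators}(1) there is a complex of modules $0\to K^0\to\cdots\to K^r\to0$ with
$$K^i=E_{n+i}\otimes\Lambda^i(\k^r).$$
Its differential is $\sum_aF_{\xi_a}\otimes(\varepsilon_a\wedge-)$, where $\varepsilon_1,\dots,\varepsilon_r$ is the standard basis of $\k^r$.

\begin{Lemma}\label{L:koszul}
If $\xi_1,\dots,\xi_r$ are linearly independent, then $H^i(K^\bullet)=0$ for $i<r$.
\end{Lemma}

\begin{proof}
Let $W\subseteq M$ be a finite-dimensional subspace on which the $\xi_a$ are linearly independent. Formula \eqref{eq:F} also defines operators on the spaces $\Hom(S^jW,U)=(S^jW)^*\otimes U$. We obtain a complex of vector spaces $K^\bullet(W)$, and restriction $K^\bullet\to K^\bullet(W)$ is a map of complexes.

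Filter $K^\bullet(W)$ by the PBW filtration of $U$. This filtration is exhaustive and bounded below. Identify $\bigoplus_j(S^jW)^*$ with the polynomial ring $\k[W]$ by sending $\varphi\in(S^jW)^*$ to the function $w\mapsto\varphi(w^j)/j!$. By \eqref{eq:leading}, the operator induced by $F_\xi$ on $\k[W]\otimes\operatorname{gr}U$ is multiplication by $\xi|_W$. Linearly independent linear forms are a regular sequence in $\k[W]$. Hence the associated graded complex has no cohomology in degrees less than $r$, and the same holds for $K^\bullet(W)$.

Now write $M$ as the union of a chain $W_1\subseteq W_2\subseteq\cdots$ of such subspaces. Then $K^\bullet=\varprojlim K^\bullet(W_s)$, and the transition maps are surjective. So there is a short exact sequence of complexes
$$0\longrightarrow K^\bullet\longrightarrow\prod_sK^\bullet(W_s)\longrightarrow\prod_sK^\bullet(W_s)\longrightarrow0,$$
and its long exact sequence gives the result.
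\end{proof}

\subsection{Vanishing of cohomology}

\begin{Theorem}\label{T:vanish}
Let $M$ be an infinite-dimensional module such that $S^nM$ is of type $\FP$ for all $n\ge0$. Then $\Ext^i_U(S^nM,U)=0$ for all $i,n\ge0$. In particular, $L$ has infinite depth.
\end{Theorem}

\begin{proof}
Suppose not. Let $g$ be minimal such that $H^g(L,E_n)\ne0$ for some $n$, and take a non-zero class $t$ in this group. Put $r=g+1$. Since $\dim M=\infty$, Lemma~\ref{L:operators}(2) provides linearly independent $\xi_1,\dots,\xi_r\in M^*$ with $F_{\xi_a}t=0$ for all $a$. For the corresponding complex $K^\bullet$, the class $t$ lies in the kernel of
\begin{equation}\label{eq:inj}
H^g(L,K^0)\longrightarrow H^g(L,K^1).
\end{equation}
We obtain a contradiction by showing that \eqref{eq:inj} is injective.

By Lemma~\ref{L:koszul}, the map $K^0\to K^1$ is injective. This deals with $g=0$, so assume that $g\ge1$. Let $B^i\subseteq K^i$ be the image of the differential. Then $K^0\cong B^1$, and Lemma~\ref{L:koszul} gives exact sequences
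\begin{equation}\label{eq:ses}
0\longrightarrow B^i\longrightarrow K^i\longrightarrow B^{i+1}\longrightarrow0\qquad(1\le i\le g).
\end{equation}
By the choice of $g$, we have $H^q(L,K^i)=0$ for all $q<g$ and all $i$. In particular $H^0(L,B^{g+1})=0$, since $B^{g+1}\subseteq K^{g+1}$. The sequences \eqref{eq:ses} for $i=g,g-1,\dots,2$ give surjections
$$0=H^0(L,B^{g+1})\twoheadrightarrow H^1(L,B^g)\twoheadrightarrow\cdots\twoheadrightarrow H^{g-1}(L,B^2).$$
Thus $H^{g-1}(L,B^2)=0$, and the sequence \eqref{eq:ses} for $i=1$ shows that \eqref{eq:inj} is injective.
\end{proof}

\section{Homological dimensions of noetherian Hopf algebras}\label{s:main}

\subsection{Enveloping algebras}

We pass from depth to the other invariants by a standard dualisation argument.

\begin{Lemma}\label{L:dual}
Suppose that $U$ is noetherian and that $L$ has infinite depth. Let $A\supseteq U$ be a ring which is free both as a left and as a right $U$-module. Then, for each $j\ge1$, there is a finitely generated right $A$-module $Q_j$ of projective dimension $j$ with $\Ext^j_A(Q_j,A)\ne0$.
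\end{Lemma}

\begin{proof}
Let $P_\bullet\to\k$ be a resolution by finitely generated free modules, and put $P_i^\vee=\Hom_U(P_i,U)$. Infinite depth means that $0\to P_0^\vee\to P_1^\vee\to\cdots$ is exact. It remains exact after applying $-\otimes_UA$. Truncating gives a free resolution
$$0\longrightarrow P_0^\vee\otimes_UA\longrightarrow\cdots\longrightarrow P_j^\vee\otimes_UA\longrightarrow Q_j\longrightarrow0$$
of a right $A$-module $Q_j$. Applying $\Hom_A(-,A)$, we find
$$\Ext^j_A(Q_j,A)=\operatorname{coker}(A\otimes_UP_1\to A\otimes_UP_0)=A\otimes_U\k\ne0.$$
This also shows that the projective dimension of $Q_j$ is exactly $j$.
\end{proof}

\begin{Theorem}\label{T:main}
Suppose that $U$ is noetherian. If $L$ is finite-dimensional, then the depth of $L$ and the global, injective and finitistic dimensions of $U$ are all finite. If $L$ is infinite-dimensional, then they are all infinite.
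\end{Theorem}

\begin{proof}
If $\dim L<\infty$, then $U$ has global dimension $\dim L$. This bounds the injective and finitistic dimensions, and the depth is finite by Lemma~\ref{L:dual} with $A=U$.

Suppose that $\dim L=\infty$. By Theorem~\ref{T:fg}, each $S^nL$ is finitely generated, and hence of type $\FP$. Theorem~\ref{T:vanish} with $M=L$ shows that $L$ has infinite depth. By Lemma~\ref{L:dual} with $A=U$, the other three invariants are infinite too.
\end{proof}

\subsection{Pointed Hopf algebras}

A pointed Hopf algebra has bijective antipode \cite[Corollary 5.2.11]{Mo}, so again there is no need to distinguish between left and right.

\begin{Corollary}\label{C:pointed}
Let $H$ be a noetherian pointed Hopf algebra over $\k$ of finite injective dimension. Then the Lie algebra of primitive elements of $H$ is finite-dimensional.
\end{Corollary}

\begin{proof}
Let $L$ be this Lie algebra. In characteristic zero, the natural map $U\to H$ identifies $U$ with a Hopf subalgebra of $H$ \cite[Chapter 5]{Mo}. A pointed Hopf algebra is free over each of its Hopf subalgebras \cite{Ra}, and the antipode shows that this holds on both sides. Hence $U$ is noetherian, by faithful flatness. If $\dim L=\infty$, then $L$ has infinite depth by Theorem~\ref{T:main}. Lemma~\ref{L:dual} with $A=H$ then shows that $H$ has infinite injective dimension.
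\end{proof}

\begin{Remark}
The finiteness of a homological dimension was used only to produce one non-zero group $H^i(L,U)$. By Theorems~\ref{T:fg} and \ref{T:vanish}, one non-zero group $\Ext^i_U(S^nL,U)$ would serve equally well. The Sierra--Walton conjecture is therefore equivalent to the assertion that such a group exists whenever $U$ is noetherian. We have not been able to prove this assertion.
\end{Remark}

\begin{thebibliography}{FHJLT}

\bibitem[AS]{AS} R.~K. Amayo and I. Stewart, \emph{Infinite-dimensional Lie algebras}, Noordhoff, Leyden, 1974.

\bibitem[AH]{AH} T. Ananyan and M. Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem[AM]{AM} N. Andruskiewitsch and O. Mathieu, \emph{Noetherian enveloping algebras of simple graded Lie algebras}, J. Math. Soc. Japan \textbf{77} (2025), 1233--1247.

\bibitem[BB]{BB} J. Bell and L. Buzaglo, \emph{Enveloping algebras of derivations of commutative and noncommutative algebras}, arXiv:2411.17972.

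\bibitem[Br1]{Br1} K.~A. Brown, \emph{Noetherian Hopf algebras}, arXiv:0709.2334.

\bibitem[Br2]{Br2} K.~A. Brown, \emph{Report on AS-Gorenstein Hopf algebras}, arXiv:2605.00774.

\bibitem[BG]{BG} K.~A. Brown and K.~R. Goodearl, \emph{Homological aspects of noetherian PI Hopf algebras and irreducible modules of maximal dimension}, J. Algebra \textbf{198} (1997).

\bibitem[Bry]{Bry} J.-L. Brylinski, \emph{A differential complex for Poisson manifolds}, J. Differential Geom. \textbf{28} (1988).

\bibitem[Bu]{Bu} L. Buzaglo, \emph{Enveloping algebras of Krichever--Novikov algebras are not noetherian}, Algebr. Represent. Theory \textbf{26} (2023).

\bibitem[BI]{BI} L. Buzaglo and C. Ingalls, \emph{Lie subalgebras of vector fields on curves}, arXiv:2606.21748.

\bibitem[ESS]{ESS} D. Erman, S.~V Sam and A. Snowden, \emph{Big polynomial rings and Stillman's conjecture}, Invent. Math. \textbf{218} (2019).

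\bibitem[FHJLT]{FHJLT} Y. F\'elix, S. Halperin, C. Jacobsson, C. L\"ofwall and J.-C. Thomas, \emph{The radical of the homotopy Lie algebra}, Amer. J. Math. \textbf{110} (1988).

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Exponential growth of Lie algebras of finite global dimension}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1575--1578.

\bibitem[Go]{Go} K.~R. Goodearl, \emph{Noetherian Hopf algebras}, arXiv:1201.4854.

\bibitem[Ka]{Ka} C. Kassel, \emph{L'homologie cyclique des alg\`ebres enveloppantes}, Invent. Math. \textbf{91} (1988).

\bibitem[Ma]{Ma} O. Mathieu, \emph{Weakly Noetherian Lie algebra and the Sierra--Walton conjecture}, arXiv:2605.18116.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conference Series in Mathematics 82, Amer. Math. Soc., 1993.

\bibitem[Ra]{Ra} D.~E. Radford, \emph{Pointed Hopf algebras are free over Hopf subalgebras}, J. Algebra \textbf{45} (1977).

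\bibitem[SW]{SW} S.~J. Sierra and C. Walton, \emph{The universal enveloping algebra of the Witt algebra is not noetherian}, Adv. Math. \textbf{262} (2014).

\bibitem[SZ]{SZ} D.~R. Stephenson and J.~J. Zhang, \emph{Growth of graded noetherian rings}, Proc. Amer. Math. Soc. \textbf{125} (1997).

\bibitem[ST]{ST} J. Summerfield and L. Topley, \emph{The Noetherian property for enveloping algebras in positive characteristic}, arXiv:2612.05244.

\end{thebibliography}

\end{document}
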